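\documentclass[11pt]{amsart}
\usepackage[top=30mm,right=25mm,bottom=30mm,left=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{\mathsf{Char}}
\DeclareMathOperator{\inv}{\mathsf{inv}}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Swan}{\mathsf{Swan}}
\DeclareMathOperator{\Wild}{\mathsf{Wild}}
\DeclareMathOperator{\Tame}{\mathsf{Tame}}
\newcommand{\Weil}{\mathsf{Weil}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}_\ell}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hyp}{\mathcal{H}yp}
\newcommand{\one}{\mathds{1}}

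\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Hypergeometric Sheaves and Covers of Genus Zero]{Hypergeometric Sheaves, Finite General Linear Groups and Covers of Genus Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lee's classification of the irreducible hypergeometric sheaves whose geometric monodromy group is finite and almost quasisimple with composition factor $\PSL_n(\F_q)$, $n\geq 3$. The action on the lines of $\F_q^n$ defines a cover of $\Gm$. Its Euler characteristic is $-1$, which determines first the cover and then the sheaf. For the converse, we show that the wild inertia group of this cover is the whole unipotent radical of a maximal parabolic subgroup. The proof needs no classification of elements by their spectra, no $V$-test, and no recognition theorem for finite groups.
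\end{abstract}

\textbf{2010 Mathematics Subject Classification:} Primary 11T23, Secondary 14H30, 20C33

\textbf{Keywords:} Hypergeometric Sheaves, Monodromy Groups, Weil Representations, Belyi Maps.

\tableofcontents

\subsection*{Introduction}

The finite groups that occur as Galois groups of \'etale covers of $\Gm$ over $\overline{\F_p}$ were predicted by Abhyankar \cite{Ab57} and determined by Harbater \cite{Har}: they are the groups whose largest quotient of order prime to $p$ is cyclic. That theorem supplies no equations, and the hypergeometric sheaves of Katz \cite{ESDE} have become a rich source of explicit examples. Katz and Tiep \cite{KT2} found which almost quasisimple groups, in which representations, can arise from these sheaves. For $\PSL_n(\F_q)$ with $n\geq 3$, apart from four small groups, only the Weil representations are possible, and one family realizing them was constructed in \cite{KT1}.

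Lee \cite[Theorems 4.1, 4.2, 5.8 and Corollary 5.10]{Lee} then found all the sheaves that realize these representations. For $1\leq m<n$ put
\[
A:=\frac{q^n-1}{q-1},\qquad B:=\frac{q^m-1}{q-1},\qquad C:=\frac{q^{n-m}-1}{q-1}.
\]
Up to a twist by a Kummer sheaf, Lee's list consists of
\[
\Hyp_\psi\bigl(\Char(A,\chi^{b+c});\ \Char(B,\chi^b)\cup\Char(C,\chi^c)\bigr)
\]
and
\[
\Hyp_\psi\bigl(\Char(A)\setminus\{\one\};\ \Char(B)\cup(\Char(C)\setminus\{\one\})\bigr),
\]
where $\gcd(m,n)=1$, $bC-cB=1$, and $\chi$ is a nontrivial character of $\F_q^\times$. The proof in \cite{Lee} starts from a classification of the elements with small eigenvalue multiplicities in Weil representations. It matches the local monodromies at $0$ and $\infty$ by means of determinants, and removes the false candidates by $p$-adic digit computations (the $V$-test). The monodromy groups of the survivors are identified by \cite[Theorem 6.8]{KT1}, which uses the classification of doubly transitive groups, and by further character theory.

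Here we reprove these results without any of those steps; see Theorems \ref{classification} and \ref{groups} and Corollary \ref{final}. Our starting point is that a $p$-subgroup of $\GL_n(\F_q)$ cannot tell a Weil representation from the permutation representation on lines. Hence the cover of $\Gm$ given by the action on lines has the same Swan conductors as the sheaf. This leaves room only for a projective line with three punctures, and the list can be read off from it. We work under the standing hypothesis of \cite{Lee}, with one of its conditions dropped. As in \cite{Lee}, the results of \cite{KT2} show that this hypothesis is automatic outside the four small groups. We use them for nothing else.

Several ingredients have earlier sources. The use of the Euler characteristic is modelled on the analysis of induced hypergeometric sheaves by Katz, Rojas-Le\'on and Tiep \cite[Proposition 1.2]{KRLT}, and Remark 1.5 there records Sawin's observation that the direct image of the constant sheaf under a Belyi map can be hypergeometric after removing the constants. Proposition \ref{direct-image} condenses the trace computations of \cite[Sections 2--4]{KT1} and \cite[Propositions 5.1, 5.2]{Lee}. The fixed space of wild inertia is used in \cite[Lemma 3.2]{Lee}, and our trinomial is that of \cite[Proposition 5.4]{Lee}. Galois groups of such trinomials were computed by Abhyankar \cite{Ab94} using a theorem of Cameron and Kantor; see also Kadets \cite{Kad}. Our direct argument for them is suggested by the known description of the image of wild inertia as the additive group of a finite field \cite[Proposition 4.10]{KT2}.

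Section 1 states the facts we quote and the standing hypothesis. Section 2 contains an elementary lemma on Weil representations. In section 3 we determine the cover of lines, and in section 4 we deduce the list of sheaves. Section 5 computes their monodromy groups.

\section{Preliminaries and the Standing Hypothesis}

Fix distinct primes $p$ and $\ell$, and put $k:=\overline{\F_p}$ and $\Gamma:=\pi_1^{et}(\Gm/k)$. We regard lisse $\Ql$-sheaves on $\Gm$ as representations of $\Gamma$. Isomorphisms, irreducibility and monodromy groups are always geometric. For $x\in\{0,\infty\}$, let $I(x)\supset P(x)$ be the inertia and wild inertia groups, and let $\gamma_x\in I(x)$ be an element of pro-order prime to $p$ that topologically generates $I(x)/P(x)$. The Swan conductor $\Swan_x$ is an integer depending only on the restriction to $P(x)$, and the Grothendieck--Ogg--Shafarevich formula reads
\begin{equation}\label{GOS}
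\chi_c(\Gm/k,\mathcal{F})=-\Swan_0(\mathcal{F})-\Swan_\infty(\mathcal{F}).
\end{equation}

Fix a nontrivial additive character $\psi$ of $\F_p$. As usual, $\psi_K$ and $\chi_K$ denote the composites of $\psi$ and of a multiplicative character $\chi$ with the trace and the norm from a finite extension $K$, and we identify $\chi$ with $\chi_K$. The Kummer sheaves $\cL_\chi$ are exactly the tame rank one sheaves of finite order on $\Gm$. For a unit $h$ on a curve we write $\cL_{\chi(h)}:=h^*\cL_\chi$. For $p\nmid N$, let $\Char(N,\chi)$ be the set of the $N$ characters whose $N$th power is $\chi$, and let $\Char(N):=\Char(N,\one)$.

Let $D>M\geq 0$. The hypergeometric sheaf $\cH=\Hyp_\psi(\chi_1,\dots,\chi_D;\rho_1,\dots,\rho_M)$ is, up to a shift, the multiplicative $!$-convolution of the sheaves $\cL_\psi\otimes\cL_{\chi_i}$ and $\inv^*(\cL_{\overline\psi}\otimes\cL_{\overline{\rho_j}})$. It is lisse of rank $D$ on $\Gm$.

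\begin{prop}[{\cite[8.2.14, 8.4.2, 8.4.7]{ESDE}, \cite[5.6.2]{GKM}}]\label{katz}\leavevmode
\begin{enumerate}[label={\upshape(\alph*)}]
\item If no $\chi_i$ is a $\rho_j$, then $\cH$ is irreducible. It is tame at $0$, with characters $\chi_i$. At $\infty$ it is $\Tame\oplus\Wild$, where $\Tame$ is tame with characters $\rho_j$ and one Jordan block for each distinct character, and $\Wild$ has rank $D-M$ and all slopes $1/(D-M)$. In particular $\Swan_\infty(\cH)=1$.
\item If $\varphi$ occurs in both lists, deleting it once from each removes one composition factor $\cL_\varphi$ from $\cH$ and keeps the others.
\item Tensoring $\cH$ with $\cL_\varphi$ multiplies all the characters in both lists by $\varphi$.
\item If $N\equiv 1\pmod p$, then $\Hyp_\psi(\Char(N,\chi);\emptyset)\cong[N]_*(\cL_\psi\otimes\cL_\chi)$.
\end{enumerate}
\end{prop}

From now on $n\geq 3$ and $q$ is a power of $p$. We consider the following condition on an irreducible hypergeometric sheaf $\cH$ with monodromy group $G$.
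\begin{equation}\label{star}\tag{$\star$}
\left(\parbox{0.84\textwidth}{$\cH$ lives in characteristic $p$, and $G$ is finite and almost quasisimple. Its layer $E(G)$ is the image of $\SL_n(\F_q)$ in an irreducible Weil representation. The automorphism of $\PSL_n(\F_q)$ induced by $\gamma_0$ lies in $\PGL_n(\F_q)$.}\right)
\end{equation}
The standing hypothesis of \cite{Lee} is \eqref{star} together with the same requirement on $\gamma_\infty$.

\begin{prop}[{\cite[Theorem 6.6(ii), Section 7, Theorem 8.1]{KT2}}]\label{reduction}
Suppose that $(n,q)$ is not one of $(3,2)$, $(3,3)$, $(3,4)$, $(4,2)$. If an irreducible hypergeometric sheaf, in any characteristic, has finite almost quasisimple monodromy group with nonabelian composition factor $\PSL_n(\F_q)$, then it satisfies \eqref{star}.
\end{prop}

This result is used only in Corollary \ref{final}. Some exceptions are unavoidable: for example, $\PSL_3(\F_2)\cong\PSL_2(\F_7)$ also occurs in characteristic $7$, by \cite{KT1}.

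\section{Weil Representations and the Action on Lines}

Let $V$ be an $n$-dimensional $\F_q$-vector space and $\PP(V)$ the set of its $A$ lines. The stabilizer of a line in $\GL(V)$ acts on that line through a homomorphism $\lambda$ to $\F_q^\times$. For a character $\chi$ of $\F_q^\times$, let $\Weil_\chi$ be the representation of $\GL(V)$ induced from $\chi\circ\lambda$. Its central character is $\chi$. The representation $\Weil_{\one}$ is the permutation representation on $\PP(V)$, and $\bigoplus_\chi\Weil_\chi$ is the permutation representation on $V\setminus\{0\}$. Write $\Weil_{\one}=\one\oplus\Weil'_{\one}$, and put $\Weil'_\chi:=\Weil_\chi$ for $\chi\neq\one$. The restrictions of the $\Weil'_\chi$ to $\SL(V)$ are irreducible; they are the \emph{irreducible Weil representations} of $\SL(V)$.

\begin{lem}\label{weil}
Let $D=\dim\Weil'_\chi$.
\begin{enumerate}[label={\upshape(\alph*)}]
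\item If $Q\leq\GL(V)$ is a $p$-group, then $\Weil_\chi|_Q\cong\Weil_{\one}|_Q$ and $\dim(\Weil'_\chi)^Q\geq 2$.
\item If $g\in\GL(V)$ is not a scalar, its trace on $\Weil'_\chi$ has absolute value at most $D+1-q^{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A $p$-element that fixes a line fixes it pointwise, so Mackey's formula gives the isomorphism. Since $Q$ stabilizes a complete flag, it has at least $n\geq 3$ orbits on $\PP(V)$, and the inequality follows.

(b) The lines fixed by $g$ lie in the union of two complementary proper subspaces. Their number is therefore at most $\frac{q^{n-1}-1}{q-1}+1=A+1-q^{n-1}$. The trace on $\Weil_\chi$ is a sum of one root of unity for each fixed line, which settles the case $\chi\neq\one$. The trace on $\Weil'_{\one}$ is the number of fixed lines minus $1$, and there $D=A-1$.
\end{proof}

Let $\Theta:\Gamma\to\GL(V)$ be a continuous homomorphism which is transitive on $\PP(V)$. The $\Gamma$-set $\PP(V)$ corresponds to a connected finite \'etale cover $\pi:Y\to\Gm$ of degree $A$, which we call the \emph{cover of lines} of $\Theta$. The group $\pi_1^{et}(Y)$ is the stabilizer of a line in $\Gamma$, so
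\begin{equation}\label{induced}
\Weil_\chi\circ\Theta\cong\pi_*(\chi\circ\lambda\circ\Theta).
\end{equation}
The points of the smooth completion of $Y$ above $x\in\{0,\infty\}$ correspond to the orbits of $I(x)$ on $\PP(V)$, and their ramification indices are the orbit lengths.

The covers that will occur are the following. For $1\leq m<n$, with $B$ and $C$ as in the introduction, we have $A=B+Cq^m$. Put
\[
X:=\PP^1\setminus\{0,1,\infty\},\qquad f=f_m:X\to\Gm,\qquad f(y):=y^{-B}(1-y)^{-Cq^m}.
\]
Since $df/f=-dy/y$, the map $f$ is finite \'etale of degree $A$.

\section{Wild Inertia and the Cover of Lines}

In this section $\cH$ satisfies \eqref{star}, and $\Phi:\Gamma\to G$ is its monodromy representation. We identify $E:=E(G)$ with $\Weil'_\chi(\SL(V))$ for some $\chi$, and put $S:=E/\mathbf{Z}(E)=\PSL(V)$. An invertible operator that normalizes $E$ and acts trivially on $S$ centralizes $E$, because $E$ is perfect. By Schur's lemma, it is a scalar.

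\begin{lem}\label{inPGL}
The image of $G$ in $\Aut(S)$ lies in $\PGL(V)$.
\end{lem}

\begin{proof}
Suppose not. The group $\Aut(S)/\PGL(V)$ is abelian, so $G$ has a nontrivial linear character $\theta$ that factors through its image in this group. By \eqref{star}, $\theta$ is unramified at $0$. As $\mathbb{A}^1$ has no nontrivial connected tame cover, $\theta$ is wild at $\infty$, and its slope there is a positive integer. But no representation of $G$ has a slope larger than the largest slope $1/(D-M)$ of $\cH$. Hence $D-M=1$, and $\Phi(P(\infty))$ contains a pseudoreflection $g\neq 1$.

Since $g$ is not a scalar, some commutator $[g,h]\in E$ with $h\in E$ is nontrivial. It is a product of two pseudoreflections, so it has the eigenvalue $1$ with multiplicity at least $D-2$. Thus it is not a scalar, and its trace has absolute value at least $D-4$. Lemma \ref{weil}(b) gives $q^{n-1}\leq 5$, that is, $(n,q)=(3,2)$ and $D=6$.

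In this case $\Tame$ is a sum of five distinct characters and $\Wild$ is a character, by Proposition \ref{katz}(a) and the finiteness of $G$. So $\Phi(\gamma_\infty)$ commutes with the $2$-element $g$, and it has odd order at least $5$ modulo scalars. Their product has order at least $10$ in $\Aut(S)\cong\PGL_2(\F_7)$, where all elements have order at most $8$. This is a contradiction.
\end{proof}

\begin{prop}\label{lift}
There is a continuous homomorphism $\Theta:\Gamma\to\GL(V)$, whose image in $\PGL(V)$ contains $S$, and a multiplicative character $\varphi$, such that $\cH\cong\cL_\varphi\otimes(\Weil'_\chi\circ\Theta)$.
\end{prop}

\begin{proof}
Lemma \ref{inPGL} gives a homomorphism $\Gamma\to\PGL(V)$ whose image contains $S$. The obstruction to lifting it to $\GL(V)$ lies in $H^2(\Gamma,\F_q^\times)$, which embeds in $H^2_{et}(\Gm/k,\mathbb{Z}/(q-1))=0$. Let $\Theta$ be a lift. For $\sigma\in\Gamma$, the operators $\Phi(\sigma)$ and $\Weil'_\chi(\Theta(\sigma))$ normalize $E$ and act in the same way on $S$, so they differ by a scalar. Hence $\cH\cong\kappa\otimes(\Weil'_\chi\circ\Theta)$ for a character $\kappa$ of $\Gamma$ of finite order.

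It remains to see that $\kappa$ is tame. Let $x\in\{0,\infty\}$, and let $N$ be the space of $P(x)$-invariants of $\Weil'_\chi\circ\Theta$. It is a tame representation of $I(x)$, and $\dim N\geq 2$ by Lemma \ref{weil}(a). Therefore
\[
1\geq\Swan_x(\cH)\geq\Swan_x(\kappa\otimes N)\geq 2\Swan_x(\kappa),
\]
and $\Swan_x(\kappa)=0$.
\end{proof}

\begin{thm}\label{cover}
The cover of lines of $\Theta$ is isomorphic to $tf_m:X\to\Gm$ for some $t\in k^\times$ and some $1\leq m<n$ with $\gcd(m,n)=1$.
\end{thm}

\begin{proof}
Let $\pi:Y\to\Gm$ be this cover. By Proposition \ref{lift} and Lemma \ref{weil}(a), the sheaves $\pi_*\Ql=\Weil_{\one}\circ\Theta$ and $\cH$ agree on $P(0)$ and on $P(\infty)$, up to a trivial summand. So \eqref{GOS} gives $\chi_c(Y)=-1$. If the completion of $Y$ has genus $g$ and has $s_x$ points above $x$, this says that
\[
2g+s_0+s_\infty=3.
\]
The $p$-group $\Theta(P(\infty))$ is nontrivial, because $\cH$ is wild at $\infty$. Its fixed space $U\subset V$ is therefore nonzero and proper, and it is stable under $I(\infty)$. Hence $s_\infty\geq 2$. Since $s_0\geq 1$, we conclude that $g=0$, $s_0=1$ and $s_\infty=2$.

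Put $m:=\dim U$. The two orbits of $I(\infty)$ are $\PP(U)$ and its complement, of lengths $B$ and $Cq^m$. Choose the coordinate $y$ on the completion of $Y$ that takes the values $0$ and $1$ at the corresponding points, and $\infty$ at the point above $0$. Then $Y=X$, and $\pi$ has the same divisor as $f_m$. Thus $\pi=tf_m$.

Finally, $tf_m$ is the $r$th power of a rational function, where $r=\gcd(A,B)<A$. So $\pi$ factors through the Kummer cover of degree $r$. Since $S$ is primitive on $\PP(V)$, we have $r=1$, which means that $\gcd(m,n)=1$.
\end{proof}

\section{The List of Hypergeometric Sheaves}

Let $1\leq m<n$ be prime to $n$, so that $A$, $B$, $C$ are pairwise coprime. For each such $m$, fix any integers $b$, $c$ with $bC-cB=1$. Define
\begin{align*}
\cH_{m,\chi}&:=\Hyp_\psi\bigl(\Char(A,\chi^{b+c});\ \Char(B,\chi^b)\cup\Char(C,\chi^c)\bigr)\qquad(\chi\neq\one,\ \chi^{q-1}=\one),\\
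\cH_{m,\one}&:=\Hyp_\psi\bigl(\Char(A)\setminus\{\one\};\ \Char(B)\cup(\Char(C)\setminus\{\one\})\bigr).
\end{align*}
These sheaves are irreducible. Indeed, $A\equiv B+C\pmod{q-1}$, so a character lying in $\Char(A,\chi^{b+c})$ and in one of $\Char(B,\chi^b)$, $\Char(C,\chi^c)$ forces $\chi^{bC-cB}=\one$. Then $\chi=\one$, and the common character is $\one$ by coprimality.

We will use two units on $X$:
\[
u:=f(y)=y^{-B}(1-y)^{-Cq^m},\qquad v:=y^{-b}(1-y)^{-cq^m}.
\]
The relation $bC-cB=1$ gives
\begin{equation}\label{monomials}
y=u^cv^{-C},\qquad (1-y)^{q^m}=u^{-b}v^B.
\end{equation}

\begin{prop}\label{direct-image}
We have $f_*\cL_{\chi(v)}\cong\cH_{m,\chi}$ for $\chi\neq\one$, and $f_*\Ql\cong\Ql\oplus\cH_{m,\one}$.
\end{prop}

\begin{proof}
For every $\chi$, including $\one$, let $\cH^+$ be the hypergeometric sheaf with upstairs characters $\Char(A,\chi^{b+c})$ and downstairs characters $\Char(B,\chi^b)\sqcup\Char(C,\chi^c)$. Apply Proposition \ref{katz}(d) to each of these three sets. It shows that $\cH^+$ is isomorphic to a lisse sheaf on $\Gm/\F_q$ whose trace at $a\in K^\times$, for $K/\F_q$ finite, is
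\[
\sum_{\substack{x,y,z\in K^\times\\ x^A=ay^Bz^C}}\psi_K(x-y-z)\,\chi_K(x^{b+c}y^{-b}z^{-c}).
\]
Replace $y$ by $xy$ and $z$ by $(xz)^{q^m}$. Since $\psi_K$ and $\chi_K$ are invariant under $q$th powers, the sum becomes
\[
\sum_{\substack{y,z\in K^\times\\ y^{-B}z^{-Cq^m}=a}}\chi_K(y^{-b}z^{-cq^m})\sum_{x\in K^\times}\psi_K\bigl(x(1-y-z)\bigr)
=\#K\sum_{\substack{y\in X(K)\\ f(y)=a}}\chi_K(v(y))-\sum_{w\in K^\times}\chi_K(w).
\]
For the last term we used that $(y,z)\mapsto(y^{-B}z^{-Cq^m},y^{-b}z^{-cq^m})$ is a bijection of $(K^\times)^2$. That term is $0$ if $\chi\neq\one$. Otherwise it is $\#K-1$, the trace function of $\Ql(-1)$ minus that of $\Ql$. By Chebotarev's theorem, $\cH^+$ and $f_*\cL_{\chi(v)}$ have the same geometric composition factors in both cases. The second sheaf has finite monodromy, hence is semisimple. This proves the claim for $\chi\neq\one$, and Proposition \ref{katz}(b) gives it for $\chi=\one$.
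\end{proof}

\begin{thm}\label{classification}
If $\cH$ satisfies \eqref{star}, then $\cH\cong\cL_\varphi\otimes\cH_{m,\chi'}$ for some $1\leq m<n$ prime to $n$, some character $\chi'$ of $\F_q^\times$, and some multiplicative character $\varphi$. The rank is $A$ if $\chi'\neq\one$, and $A-1$ if $\chi'=\one$.
\end{thm}

\begin{proof}
By Proposition \ref{katz}(c), it suffices to identify the upstairs and downstairs characters of $\cH$. These are not changed by a multiplicative translation. So by Proposition \ref{lift} and Theorem \ref{cover}, we may assume that $\cH$ is a Kummer twist of $\Weil'_\chi\circ\Theta$ and that the cover of lines of $\Theta$ is $f=f_m$.

If $\chi=\one$, then $\Weil_{\one}\circ\Theta\cong f_*\Ql$, and Proposition \ref{direct-image} gives $\Weil'_{\one}\circ\Theta\cong\cH_{m,\one}$.

Suppose that $\chi\neq\one$. The character $\chi\circ\lambda\circ\Theta$ of $\pi_1^{et}(X/k)$ has order dividing $q-1$. By Kummer theory it is a product of Kummer characters in $y$ and $1-y$ of orders dividing $q-1$. By \eqref{monomials}, it therefore equals $\cL_{\nu(u)}\otimes\cL_{\chi'(v)}$ for some characters $\nu,\chi'$ of $\F_q^\times$. Now \eqref{induced} and the projection formula give
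\[
\Weil_\chi\circ\Theta\cong\cL_\nu\otimes f_*\cL_{\chi'(v)}.
\]
The left side is irreducible, so $\chi'\neq\one$, and Proposition \ref{direct-image} finishes the proof.
\end{proof}

\begin{rmk}
The pair $(b,c)$ was arbitrary subject to $bC-cB=1$, and can be replaced by $(b+tB,c+tC)$ for any integer $t$. As $\gcd(A,C)=1$, we may take $c$ divisible by $A^q$. This gives the extra normalization $\gcd\bigl(A,\frac{q-1}{\gcd(q-1,c)}\bigr)=1$ of \cite[Theorem 4.1]{Lee}. The more general pairs $(b',c')$ allowed there, with $\epsilon:=b'C-c'B$ prime to $q-1$, give nothing new: we have $(b',c')=\epsilon(b,c)+t(B,C)$ for some $t$, and the corresponding sheaf is $\cL_{\chi^t}\otimes\cH_{m,\chi^\epsilon}$.
\end{rmk}

\section{The Geometric Monodromy Groups}

Keep $m,b,c$ as in section 4. Now let $V$ be the set of roots, in a separable closure of $k(u)$, of the trinomial
\begin{equation}\label{trinomial}
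u^{b+cq^m}T^{q^n}-u^bT^{q^m}+T.
\end{equation}
This is an $n$-dimensional $\F_q$-vector space. The leading coefficient is a unit on $\Gm$ and the derivative is $1$, so the Galois action defines a homomorphism $\Theta_m:\Gamma\to\GL(V)$. Let $G_m$ be its image.

\begin{lem}\label{model}
The group $G_m$ is transitive on $\PP(V)$, the cover of lines of $\Theta_m$ is $f$, and $\Weil'_\chi\circ\Theta_m\cong\cH_{m,\chi}$ for every character $\chi$ of $\F_q^\times$.
\end{lem}

\begin{proof}
The map $T\mapsto T^{q-1}$ identifies $\PP(V)$ with the set of roots of $u^{b+cq^m}Z^A-u^bZ^B+1$. By \eqref{monomials}, we have $k(u,v)=k(y)$ and $u^{-b}v^B+u^{cq^m}v^{-Cq^m}=1$. Multiplying this equation by $u^bv^{-B}$ shows that $1/v$ is one of these roots. It has degree $[k(y):k(u)]=A$ over $k(u)$, which proves the first two assertions.

The line corresponding to $1/v$ is spanned by a solution of $T^{q-1}=1/v$. At a point of $X(K)$, the geometric Frobenius multiplies this solution by $T^{1-\#K}=\Norm_{K/\F_q}(v)$. Thus $\chi\circ\lambda\circ\Theta_m=\cL_{\chi(v)}$, and we conclude by \eqref{induced} and Proposition \ref{direct-image}.
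\end{proof}

\begin{prop}\label{SL}
The group $G_m$ contains $\SL(V)$.
\end{prop}

\begin{proof}
Put $J:=\Theta_m(I(\infty))$, $Q:=\Theta_m(P(\infty))$, $\gamma:=\Theta_m(\gamma_\infty)$ and $U:=V^Q$. Let $R\cong\Hom(V/U,U)$ be the group of all elements of $\GL(V)$ that act trivially on both $U$ and $V/U$.

\smallskip
(1) \emph{We show that $\dim U=m$ and $1\neq Q\leq R$.}

The poles of $f$ show that $J$ has two orbits on $\PP(V)$, of lengths $B$ and $Cq^m$. Since $Q$ is a normal Sylow $p$-subgroup of $J$, the length of a $Q$-orbit is the $p$-part of the length of the $J$-orbit containing it. Hence $Q$ fixes exactly $B$ lines. These are the lines of $U$, so $\dim U=m$ and $Q\neq 1$. It also follows that $J$ is transitive on $\PP(U)$ and on $\PP(V/U)$. The latter set has $C$ elements and $p\nmid C$, so $Q$ fixes all of them. Therefore $Q$ acts trivially on $V/U$.

\smallskip
(2) \emph{We show that $Q=R$.}

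As $J=Q\langle\gamma\rangle$, the element $\gamma$ permutes each of $\PP(U)$ and $\PP(V/U)$ cyclically. So it is irreducible on $U$ and on $(V/U)^*$. We can thus identify these spaces with $\F_{q^m}$ and $\F_{q^{n-m}}$ in such a way that $\gamma$ acts as multiplication by elements $\beta$ and $\delta$, whose orders modulo $\F_q^\times$ are $B$ and $C$. Since $m$ and $n-m$ are coprime,
\[
R\cong\F_{q^m}\otimes_{\F_q}\F_{q^{n-m}}=\F_{q^{m(n-m)}},
\]
and conjugation by $\gamma$ is multiplication by $\beta\delta$. Hence $Q$ is a nonzero vector space over the subfield $\F_p(\beta\delta)$, and it is enough to see that this subfield is the whole field.

The order of $\beta\delta$ modulo $\F_q^\times$ is $BC$, so $\F_p(\beta\delta)$ contains roots of unity of orders $B$ and $C$. For $i\geq 2$, a root of unity of order $\frac{q^i-1}{q-1}>q^{i/2}$ lies in no proper subfield of $\F_{q^i}$, and so generates $\F_{q^i}$ over $\F_p$. At least one of $m$ and $n-m$ is at least $2$. Therefore $\F_p(\beta\delta)$ contains both $\F_{q^m}$ and $\F_{q^{n-m}}$, as required.

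\smallskip
(3) \emph{We show that $G_m$ contains every transvection.}

For a line $\Lambda$, let $U_\Lambda$ be the intersection of those subspaces $gU$, $g\in G_m$, that contain $\Lambda$. By transitivity such subspaces exist, and all the $U_\Lambda$ have the same dimension. If $\Lambda'\subseteq U_\Lambda$, then $U_{\Lambda'}\subseteq U_\Lambda$, so $U_{\Lambda'}=U_\Lambda$. The sets $\PP(U_\Lambda)$ thus partition $\PP(V)$ into parts of equal size, and $\PP(U)$ is a union of parts. This size divides $\gcd(A,B)=1$, so $U_\Lambda=\Lambda$.

Consequently, every linear form $\phi$ vanishing on $\Lambda$ is a sum of forms $\phi_i$, each vanishing on some $g_iU\supseteq\Lambda$. For $w\in\Lambda$, the map $x\mapsto x+\phi(x)w$ is the product of the maps $x\mapsto x+\phi_i(x)w$, and these lie in $g_iRg_i^{-1}\leq G_m$. Since transvections generate $\SL(V)$, we are done.
\end{proof}

\begin{thm}\label{groups}
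Let $d:=(q-1)/\gcd(q-1,b+c)$, and let $\alpha$ generate $\F_q^\times$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The monodromy group of $\bigoplus_\chi\cH_{m,\chi}$ is $G_m=\{g\in\GL(V)\mid\det(g)^d=1\}$, and it acts on $\cH_{m,\chi}$ through $\Weil'_\chi$.
\item There is an integer $e$, with $1+ne$ of order $d$ in $\mathbb{Z}/(q-1)$, and an isomorphism
\[
\GL_n(\F_q)/\langle\alpha^dI\rangle\cong G_m
\]
under which $\cH_{m,\chi}$ is the representation $\Weil'_\chi\otimes(\chi\circ\det)^e$ for every $\chi$.
\item Every sheaf $\cL_\varphi\otimes\cH_{m,\chi}$ satisfies \eqref{star}, and its monodromy group $G$ has $G/\mathbf{Z}(G)\cong\PGL_n(\F_q)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The representation $\bigoplus_\chi\Weil'_\chi$ is faithful. By Lemma \ref{model} and Proposition \ref{SL}, it only remains to show that $\det\Theta_m$ has order $d$. For a basis $w_1,\dots,w_n$ of $V$, the group $\Gamma$ acts on the Moore determinant $\Delta:=\det(w_i^{q^{j-1}})\neq 0$ through $\det\Theta_m$. The coefficient of $T$ in $\prod_{w\in V}(T-w)$ is $(-1)^n\Delta^{q-1}$; see \cite[Section 1.3]{Goss}. So \eqref{trinomial} gives $\Delta^{q-1}=(-1)^nu^{-b-cq^m}$, and $\Delta$ has degree $d$ over $k(u)$.

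(b) Reducing $bC-cB=1$ modulo $q-1$ gives $bn-(b+c)m\equiv 1$. Since $\gcd(m,n)=1$, we can choose $t$ with $m+nt$ prime to $q-1$. Put $e:=-b-(b+c)t$. Then $1+ne\equiv-(b+c)(m+nt)$, which has order $d$ in $\mathbb{Z}/(q-1)$. The endomorphism $F(g):=\det(g)^eg$ of $\GL(V)$ is the identity on $\SL(V)$, and $\det F(g)=\det(g)^{1+ne}$. Hence its image is $G_m$. Its kernel consists of the scalars $a$ with $a^{1+ne}=1$, so it is $\langle\alpha^dI\rangle$. Finally, $\Weil'_\chi\circ F=\Weil'_\chi\otimes(\chi\circ\det)^e$, because $\Weil'_\chi$ has central character $\chi$.

(c) The group $G$ is finite and agrees with $\Weil'_\chi(G_m)$ modulo scalars. So its derived group is $\Weil'_\chi(\SL(V))$, and $G/\mathbf{Z}(G)$ is the image of $G_m$ in $\PGL(V)$. This image is all of $\PGL(V)$, since $F(g)$ is a scalar multiple of $g$.
\end{proof}

Theorems \ref{classification} and \ref{groups}(c), together with Proposition \ref{reduction}, give the classification.

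\begin{crl}\label{final}
Let $n\geq 3$. The irreducible hypergeometric sheaves satisfying \eqref{star} are exactly the sheaves $\cL_\varphi\otimes\cH_{m,\chi}$, where $1\leq m<n$ is prime to $n$, $\chi$ is a character of $\F_q^\times$, and $\varphi$ is any multiplicative character. If $(n,q)\neq(3,2),(3,3),(3,4),(4,2)$, these are exactly the irreducible hypergeometric sheaves whose geometric monodromy group is finite and almost quasisimple with nonabelian composition factor $\PSL_n(\F_q)$.
\end{crl}

\begin{thebibliography}{KRLT}

\bibitem[Ab1]{Ab57} S. S. Abhyankar, \emph{Coverings of algebraic curves}, Amer. J. Math. \textbf{79} (1957), 825--856.

\bibitem[Ab2]{Ab94} S. S. Abhyankar, \emph{Nice equations for nice groups}, Israel J. Math. \textbf{88} (1994), 1--23.

\bibitem[Go]{Goss} D. Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer, 1996.

\bibitem[Ha]{Har} D. Harbater, \emph{Abhyankar's conjecture on Galois groups over curves}, Invent. Math. \textbf{117} (1994), 1--25.

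\bibitem[Kad]{Kad} B. Kadets, \emph{Sectional monodromy groups of projective curves}, arXiv:1809.07293.

\bibitem[K1]{GKM} N. M. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. of Math. Stud. \textbf{116}, Princeton Univ. Press, 1988.

\bibitem[K2]{ESDE} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Stud. \textbf{124}, Princeton Univ. Press, 1990.

\bibitem[KRLT]{KRLT} N. M. Katz, A. Rojas-Le\'on and P. H. Tiep, \emph{A rigid local system with monodromy group the big Conway group $2.\mathrm{Co}_1$ and two others with monodromy group the Suzuki group $6.\mathrm{Suz}$}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1901.03894.

\bibitem[KT1]{KT1} N. M. Katz and P. H. Tiep, \emph{Rigid local systems and finite general linear groups}, Math. Z. \textbf{298} (2021); arXiv:2002.05863.

\bibitem[KT2]{KT2} N. M. Katz and P. H. Tiep, \emph{Monodromy groups of Kloosterman and hypergeometric sheaves}, Geom. Funct. Anal. \textbf{31} (2021), 562--662; arXiv:2005.09051.

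\bibitem[Lee]{Lee} Lee Tae Young, \emph{Hypergeometric sheaves and finite general linear groups}, arXiv:2305.19368.

\end{thebibliography}

\end{document}
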